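\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}{Conjecture}
\newtheorem{prp}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\oF}{\overline{\mathbb F}_q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dR}{\mathrm{dR}}

\title{On absolute CM-periods and Kashio's reciprocity law over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yoshida conjectured that CM-periods are products of multiple gamma values. Kashio added a reciprocity law for the Frobenius action on these periods, which refines conjectures of Stark and of Gross.
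We formulate and prove the function field analogues of both conjectures, for every abelian extension of every global function field and for any number of infinite places.
The formulas are exact, and one basis of the de Rham realization serves for all of them.
It follows that Stark units and Gross-Stark units are ratios of multiple gamma values at two places. We also obtain a Chowla-Selberg formula for a class of non-abelian CM-fields.
We do not prove the conjectures over number fields. There we show that a strong form of Yoshida's conjecture, which Kashio takes as an assumption, fails over every totally real field other than $\mathbb Q$.
\end{abstract}

\section{Introduction}

Let $F$ be a totally real number field and $C_\ff$ its narrow ray class group modulo $\ff$.
To $c\in C_\ff$, Yoshida \cite{Yo} attached an invariant $\exp(X(c))$. Up to correction terms, it is a product of values of Barnes' multiple gamma function over the cones of a Shintani domain.
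It has a $p$-adic companion $\exp_p(X_p(c))$.
Consider the CM-motive whose type is the Stickelberger element formed from the values $\zeta(0,c)$.
The two conjectures studied by Kashio in \cite{Ka1} may be summarized as follows.

\begin{cnj}[{\cite[Conjecture 3]{Ka1}}] \label{Yc}
The eigenline of the de Rham realization corresponding to $c$ has an algebraic basis $\omega_c$ whose period is $\exp(X(c))$.
\end{cnj}

\begin{cnj}[{\cite[Conjecture 4]{Ka1}}] \label{Kc}
Let $\gamma$ be an element of the Weil group at a prime $\fp$, and $\Phi_\gamma$ its crystalline action. Up to roots of unity, the following hold.
\begin{enumerate}
\item If $\fp\mid\ff$, then $\Phi_\gamma$ permutes the elements $\omega_c/\exp_p(X_p(c))$ according to the Artin map.
\item If $\fp\nmid\ff$ and $\gamma$ has degree $1$, then $\Phi_\gamma(\omega_c)/\omega_{[\fp]c}$ is an explicit algebraic number divided by a product of invariants $\exp_p(X_p)$ modulo $\ff\fp$.
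\end{enumerate}
\end{cnj}

Together they imply the algebraicity of Stark units at a real place and, up to roots of unity, their reciprocity law.
Kashio proves them for $F=\mathbb Q$, $p\neq 2$, and in some cases where the class field is abelian over $\mathbb Q$.
The Gross-Stark conjecture and its refinements are now theorems \cite{DDP}, \cite{Ve}, \cite{DK}, and Radchenko and Wheeler \cite{RW} proved the algebraicity of Stark units over real quadratic fields.
Conjectures \ref{Yc} and \ref{Kc} are open in general, and this paper does not settle them.

Our aim is to prove both of them over global function fields.
Let $F$ be a global function field with constant field $\Fq$ of characteristic $p$, and $H/F$ a finite abelian extension with Galois group $G$.
We fix
\begin{itemize}
\item[(a)] a finite set $S$ of places of $F$, containing the places ramified in $H/F$, with $|S|\geq 2$;
\item[(b)] a non-empty subset $S_\infty\subset S$, whose elements we call the infinite places;
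\item[(c)] an auxiliary place $\fl\notin S$.
\end{itemize}
We define multiple gamma values $\Gamma_v(\sigma)\in F_v^\times$, for $\sigma\in G$ and all places $v\neq\fl$, as products over cones. Then we show the following.
\begin{itemize}
\item The analogues of Conjectures \ref{Yc} and \ref{Kc} hold, with no ambiguity by roots of unity (Theorem \ref{main}).
\item Stark units and Gross-Stark units are given by one formula, as a ratio of two multiple gamma values (Theorem \ref{stark}).
\item Let $K/k$ be a Galois extension of global function fields in which the decomposition group of a place $\infty$ is central. Then every period symbol of $K$ of weight $0$ is a product of rational powers of multiple gamma values (Theorem \ref{CS}). This corresponds to Yoshida's original conjecture.
\end{itemize}
Over number fields we prove one negative result. Kashio deduces the Gross-Stark formula from Conjecture \ref{Kc} under a strong form of Conjecture \ref{Yc}. For every $F\neq\mathbb Q$ this strong form is false for some $\ff$ (Theorem \ref{false}).

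Let us describe the earlier work in characteristic $p$.
Stark's conjecture is a theorem of Deligne \cite[Chap.\ V]{Ta} and of Hayes \cite{Ha1}, and Gross' refinement is a theorem of Hayes \cite{Ha2}. We do not claim these as new.
Sinha \cite{Si} and Anderson, Brownawell and Papanikolas \cite{ABP} identified values of Thakur's gamma function \cite{Th} for $\Fq(t)$ with periods, and Wei \cite{We} derived a Chowla-Selberg formula for CM-fields abelian over $\Fq(t)$.
See \cite{BCPW} for period symbols and \cite{HS} for the analogue of Colmez's conjecture.
The gamma functions in these period formulas belong to a base field with one infinite place, so they correspond to the case $F=\mathbb Q$.

The method comes from Anderson. The two-variable function of \S 3 is a version of his solitons \cite{An1}.
The idea that the Frobenius twists of such a function interpolate products over Riemann-Roch spaces is also his: he conjectured an identity of this kind in \cite{An2} and proved a case of it in genus $0$.
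We prove the identity that we need (Proposition \ref{key}) directly, by computing a divisor.

The paper is organized as follows.
In \S 2 we define the multiple gamma values.
In \S 3 we construct the motive of Stickelberger type and its realizations.
In \S 4 we prove the period formula and the reciprocity law, and apply them to Stark units.
In \S 5 we treat general period symbols, and in \S 6 we return to number fields.

\section{Multiple gamma functions}

\subsection{Cones}

Let $I$ be the group of divisors of $F$ prime to $S$, and $\sigma_\fb\in G$ the Artin symbol of $\fb\in I$.
Put $N\fl:=q^{\deg\fl}$. For an effective $\fb\in I$, put $\nu(\fb):=1-N\fl$ if $\fb\geq\fl$, and $\nu(\fb):=1$ otherwise. The Stickelberger series is
\begin{align} \label{Theta}
\Theta(u):=\sum_{\fb\geq 0}\nu(\fb)\sigma_\fb u^{\deg\fb}
=(1-N\fl\,\sigma_\fl u^{\deg\fl})\prod_{P\notin S}(1-\sigma_Pu^{\deg P})^{-1}.
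\end{align}
The coefficient of $\sigma$ in $\Theta(q^{-s})$ is the partial zeta function $\zeta_{S,\fl}(s,\sigma)$.

For each $v\in S$ we choose $n_v\geq 1$ such that $U_v:=1+\mathfrak m_v^{n_v}\subset F_v^\times$ consists of local norms from $H$.
We choose $t\in F$ which, at each place of $S_\infty$, has a pole and is a local norm. The $|G|$th power of any function with poles at all places of $S_\infty$ will do.
We put
\begin{align*}
&t_v:=t\ \ (v\in S_\infty),\qquad t_v:=1\ \ (v\in S-S_\infty),\qquad \delta:=-\sum_{v\in S_\infty}\ord_v(t)\deg v>0,\\
&\mathcal P:=\{\alpha\in F^\times\mid \text{there is }k\in\mathbb Z\text{ with }\alpha\in t_v^kU_v\text{ for all }v\in S\}.
\end{align*}
Let $\dv'(\alpha)\in I$ be the prime-to-$S$ part of the divisor of $\alpha$. For $\alpha\in\mathcal P$ it has degree $k\delta$.
If it vanishes, then $k=0$ and $\alpha$ is a constant in $U_v$, so $\alpha=1$. Thus $\dv'$ is injective on $\mathcal P$.
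The group
\begin{align*}
C:=I/\dv'(\mathcal P)
\end{align*}
is the quotient of a ray class group by an element of degree $\delta$, so it is finite. The Artin map factors through $C$, and we write it as $c\mapsto\sigma_c$.

\begin{dfn}
We fix a representative $B_c\in I$ of each $c\in C$.
\begin{enumerate}
\item For $\fb\in c$, let $\alpha_\fb$ be the element of $\mathcal P$ with $\dv'(\alpha_\fb)=\fb-B_c$.
\item Let $c_N$ be the set of effective divisors of degree $N$ in $c$.
\item For a place $P\notin S$, put $\pi(P,c):=\alpha_{\fb+P}/\alpha_\fb\in\mathcal P$ with $\fb\in c$. It does not depend on $\fb$, by the injectivity of $\dv'$.
\end{enumerate}
\end{dfn}

As $\fb$ runs over the effective divisors in $c$, the element $\alpha_\fb$ runs over the points of a translated lattice in the cone $\bigcup_k t^k\prod_{v\in S_\infty}U_v\subset\prod_{v\in S_\infty}F_v$.
So the data $t,U_v,B_c$ take the place of a Shintani domain.

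\begin{prp} \label{RR}
There is a constant $\kappa$ such that, for all large $N$, the set $\{\alpha_\fb\mid\fb\in c_N\}$ is either empty or an affine $\Fq$-space with $q^{N-\kappa}$ elements. Moreover
\begin{align} \label{zero}
\sum_{\fb\in c_N}\nu(\fb)=0\qquad(N\gg 0).
\end{align}
In particular $\Theta(u)\in\mathbb Z[G][u]$. This holds also when $|S|=1$.
\end{prp}

\begin{proof}
The set is empty unless $N=\deg B_c+k\delta$ with $k\in\mathbb Z$.
In that case it consists of the elements of the Riemann-Roch space of $B_c-k\sum_{v\in S_\infty}\ord_v(t)\,v$, a divisor of degree $N$, which lie in $t_v^kU_v$ for all $v\in S$.
The Riemann-Roch theorem gives the first assertion, with $\kappa=g_F-1+\sum_{v\in S} n_v\deg v$ for $g_F$ the genus.
The divisors $\fb\in c_N$ with $\fb\geq\fl$ correspond to those in $(c-\fl)_{N-\deg\fl}$. They form the fraction $1/N\fl$ of $c_N$, which gives (\ref{zero}).
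\end{proof}

We put $z(c):=\sum_N\sum_{\fb\in c_N}\nu(\fb)\in\mathbb Z$, so that $\sum_{\sigma_c=\sigma}z(c)=\zeta_{S,\fl}(0,\sigma)$.

\subsection{Definition of $\Gamma_v(\sigma)$}

\begin{dfn} \label{gamma}
For $\sigma\in G$ and $M\geq 0$ we put
\begin{align*}
A_M(\sigma):=\prod_{\fb\geq 0,\ \deg\fb\leq M,\ \sigma_\fb=\sigma}\alpha_\fb^{\nu(\fb)}\in F^\times.
\end{align*}
\begin{enumerate}
\item For $v\in S$ we put $\Gamma_v(\sigma):=\lim_{M\to\infty}A_M(\sigma)^{-1}\in F_v^\times$.
\item For a place $\fp\notin S\cup\{\fl\}$, let $A_M^\fp(\sigma)$ be the part of the above product where $\fb$ is prime to $\fp$. We put
\begin{align*}
\Gamma_\fp(\sigma):=\lim_{M\to\infty}A^\fp_M(\sigma)^{-1}\in F_\fp^\times,\qquad
\pi_\fp(\sigma):=\prod_{\sigma_c=\sigma}\pi(\fp,c)^{z(c)}\in F^\times.
\end{align*}
\end{enumerate}
\end{dfn}

The proof of Theorem \ref{main} will show that these limits exist.
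For $v\in S_\infty$, the value $\Gamma_v(\sigma)$ is the analogue of $\exp(X(c))$. For the other places it is the analogue of $\exp_p(X_p(c))$.
The next proposition relates it to products of Barnes' type, without the weights $\nu$.
For $v\in S$ and $\alpha\in\mathcal P$ with $\alpha\in t_v^kU_v$, we write $\langle\alpha\rangle_v:=\alpha t_v^{-k}\in U_v\cap F^\times$.

\begin{prp} \label{barnes}
Let $v\in S$. The product $\mathcal G_v(c):=\prod_{N\geq 0}\prod_{\fb\in c_N}\langle\alpha_\fb\rangle_v^{-1}$ converges in $U_v$, and
\begin{align*}
\Gamma_v(\sigma)\equiv\prod_{\sigma_c=\sigma}\frac{\mathcal G_v(c)}{\mathcal G_v(c-\fl)^{N\fl}}\mod\overline F^\times.
\end{align*}
\end{prp}

\begin{proof}
Fix $m$. By Proposition \ref{RR}, the map $\fb\mapsto\langle\alpha_\fb\rangle_v\bmod\mathfrak m_v^m$ on $c_N$ takes each of its values $q^j$ times, where $j\to\infty$ as $N\to\infty$.
So the $N$th factor tends to $1$, and the product converges.

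By (\ref{zero}), the quotient $A_M(\sigma)/\langle A_M(\sigma)\rangle_v$ is a fixed power of $t_v$ for large $M$.
Writing $\alpha_{\fb+\fl}=\pi(\fl,c-\fl)\alpha_\fb$ for $\fb\in c-\fl$, we get
\begin{align*}
\lim_{M\to\infty}\langle A_M(\sigma)\rangle_v^{-1}=\prod_{\sigma_c=\sigma}\frac{\mathcal G_v(c)}{\mathcal G_v(c-\fl)^{N\fl}}\,\langle\pi(\fl,c-\fl)\rangle_v^{N\fl\cdot s_c},
\end{align*}
where $s_c:=\sum_N|(c-\fl)_N|\in\mathbb Z_p$.
This sum is eventually a geometric series, so $s_c$ is rational and the last factor is algebraic.
\end{proof}

\section{The motive of Stickelberger type}

\subsection{A function of two variables}

Let $Y$ be the smooth projective curve over $\Fq$ with function field $H$. It need not be geometrically connected.
We denote by $\xi\in Y(H)$ the generic point.
The group $G$ acts on the points of $Y$ by the rule $f(\sigma y)=(\sigma f)(y)$ for $f\in H$.
A superscript $(j)$ on a point, a divisor or a function means that the coefficients are raised to the $q^j$th power. We also write $\mathrm{Fr}\,y=y^{(1)}$.
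If $y\in Y(\oF)$ lies above an unramified place $P$, then
\begin{align} \label{artin}
\sigma_P\,y=y^{(\deg P)}.
\end{align}
We fix $d\geq\deg\Theta$, write $\Theta(u)=\sum_{m=0}^d\sum_{g\in G}\Theta_{m,g}\,g\,u^m$, and consider the operator
\begin{align*}
\Theta^*:=\sum_{m,g}\Theta_{m,g}\,g\,\mathrm{Fr}^{d-m}
\end{align*}
on divisors. For a statement $\mathcal A$, the symbol $\mathbf 1(\mathcal A)$ is $1$ if $\mathcal A$ holds and $0$ otherwise.

\begin{prp} \label{soliton}
\begin{enumerate}
\item If $y\in Y(\oF)$ lies above $S$, then $\Theta^*[y]=0$.
\item There is a unique invertible rational function $\Psi(z,y)$ on $Y\times_{\Fq}Y$ such that $\Psi(\cdot,\xi)$ has divisor $\Theta^*[\xi]$ and takes the value $1$ at all points above $\fl$. It satisfies $\Psi(gz,gy)=\Psi(z,y)$ for $g\in G$.
\item Let $N\geq d$ and $\Psi_N(z,y):=\Psi(z,y^{(N-d)})$. Let $\Delta_{g,j}$ be the graph $z=gy^{(j)}$. Over $\oF$ we have
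\begin{align*}
\dv\,\Psi_N=\sum_{m,g}\Theta_{m,g}\,\Delta_{g,N-m}+\sum_{Z,y}n(Z,y)\,Z\times\{y\},
\end{align*}
where $Z$ runs over the geometric components of $Y$. For any point $z_1\in Z$ above $\fl$,
\begin{align} \label{vert}
n(Z,y)=-\sum_{m,g}\Theta_{m,g}\,q^{N-m}\,\mathbf 1(gy^{(N-m)}=z_1).
\end{align}
\item If $y\in Y(\oF)$ does not lie above $\fl$, then $\Psi(\cdot,y)$ is defined, has divisor $\Theta^*[y]$, and is $1$ above $\fl$. If $y$ lies above $S$, then $\Psi(\cdot,y)=1$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Let $y$ lie above $v\in S$. The inertia group $I_v$ fixes $y$, and the Frobenius element $\sigma_v\in G/I_v$ sends $y$ to $y^{(\deg v)}$.
The image of $\Theta(u)$ in $\mathbb Z[G/I_v][u]$ is $1-\sigma_vu^{\deg v}$ times the Stickelberger series for $H^{I_v}/F$ and $S-\{v\}$.
That series is a polynomial by Proposition \ref{RR}, since $S-\{v\}\neq\emptyset$. The assertion follows.

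(ii) We follow Deligne's argument \cite[Chap.\ V]{Ta}.
Let $J$ be the generalized Jacobian of $Y$ whose modulus is the reduced divisor above $\fl$. It is an extension of the Jacobian by a torus.
Take a prime $\ell\neq p$ and a character $\chi$ of $G$, and let $L(\chi,u)$ be the primitive $L$-function.
By Weil's theorem, on the $\chi$-part of the $\ell$-adic Tate module of $J$ we have
\begin{align*}
\det(1-u\,\mathrm{Fr})=L(\chi,u)\,(1-N\fl\,\chi(\sigma_\fl)u^{\deg\fl})\,h_\chi(u).
\end{align*}
Here $h_\chi(u)=1-\zeta u$ if $\chi$ has the form $\sigma_\fb\mapsto\zeta^{\deg\fb}$, and $h_\chi(u)=1$ otherwise.
The polynomial $h_\chi$ divides the inverse Euler factor of $\chi$ at any place of $S$. So the determinant divides $\chi(\Theta(u))$.
By the Cayley-Hamilton theorem, $\Theta^*$ kills the Tate module. Hence it kills $J$, in which the $\ell$-power torsion is dense.

Choose $y\in Y(\oF)$ above $S$ on the same geometric component as $\xi$.
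By (i) we have $\Theta^*[\xi]=\Theta^*([\xi]-[y])$, and this class vanishes in $J$.
So the required function exists over $\overline H$. It is unique because every component contains a point above $\fl$.
It is defined over $H$, being the unique solution of a system of linear equations over $H$.
The uniqueness gives the $G$-invariance.

(iii) The horizontal part of the divisor is read off from the fiber $y=\xi$.
The function $\Psi_N$ is $1$ on the curve $\{z_1\}\times Y$. At $(z_1,y)$ this curve meets $Z\times\{y\}$ with multiplicity $1$, and meets $\Delta_{g,j}$ with multiplicity $q^j\,\mathbf 1(gy^{(j)}=z_1)$. This gives (\ref{vert}).

(iv) By (\ref{vert}) we have $n(Z,y)=0$ for all $Z$. So $\Psi$ restricts to $Y\times\{y\}$, with divisor $\Theta^*[y]$.
No component of $\dv\,\Psi$ passes through $(z_1,y)$, so $\Psi(z_1,y)=1$. The last assertion now follows from (i).
\end{proof}

\subsection{Realizations}

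We put
\begin{align*}
\varphi:=\Psi(\cdot,\xi^{(-d)}),\qquad
\Xi:=\sum_{\sigma\in G}\zeta_{S,\fl}(0,\sigma)[\sigma\xi],\qquad
V:=-\sum_{m,g}\Theta_{m,g}\sum_{j=1}^m[g\xi^{(-j)}].
\end{align*}
These are defined over the perfect closure of $H$, and
\begin{align} \label{shtuka}
\dv\,\varphi=\sum_{m,g}\Theta_{m,g}[g\xi^{(-m)}]=\Xi+V^{(1)}-V.
\end{align}

\begin{dfn}
The motive of Stickelberger type is the line bundle $\mathcal M:=\mathcal O(V)$ together with the isomorphism $\mathcal M^{(1)}\to\mathcal M(-\Xi)$ given by multiplication by $\varphi$.
For $\sigma\in G$, its de Rham line $H_\dR(\sigma)$ is the fiber of $\mathcal M^{(1)}\cong\mathcal O(V-\Xi)$ at $\sigma\xi$.
\end{dfn}

So $\mathcal M$ is a shtuka of rank $1$ with coefficients in $H$ and type $\Xi$.
The points $g\xi^{(j)}$ with $g\in G$, $j\in\mathbb Z$ are distinct. Hence (\ref{shtuka}) shows that $\varphi^{(N)}$ is a unit at $\sigma\xi$ for $N>d$, and that
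\begin{align} \label{omega0}
\omega:=\varphi\,\varphi^{(1)}\cdots\varphi^{(d)}
\end{align}
generates $\mathcal O(V-\Xi)$ at $\sigma\xi$.

Let $v\neq\fl$ be a place of $F$, and $\mathbb C_v$ the completion of an algebraic closure of $F_v$.
We fix an embedding $\overline H\hookrightarrow\mathbb C_v$ over $F$. It determines a place $w$ of $H$.
The point $\xi\in Y(\mathbb C_v)$ reduces to a point $y_v\in Y(\oF)$ above $w$, and $\varphi$ reduces to
\begin{align*}
\varphi_v:=\Psi(\cdot,y_v^{(-d)}).
\end{align*}
By Proposition \ref{soliton}-(iv), we have $\varphi_v=1$ if $v\in S$.

\begin{prp} \label{conv}
Let $Y_v$ be the rigid analytic curve obtained from $Y$ over $\mathbb C_v$ by removing the points of $Y(\oF)$ above $v$.
Then $(\varphi/\varphi_v)^{(N)}\to 1$ uniformly on every affinoid of $Y_v$. Hence
\begin{align*}
\Omega_v:=\prod_{N\geq 0}(\varphi/\varphi_v)^{(N)}
\end{align*}
is an invertible meromorphic function on $Y_v$, and $\varphi_v\Omega_v=\varphi\,\Omega_v^{(1)}$.
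\end{prp}

\begin{proof}
Let $y_0$ be a twist of $y_v$ and let $z_0\in Y(\oF)$. Take local parameters $x$ at $y_0$ and $s$ at $z_0$, both in $H$.
The function $\Psi(z,y)/\Psi(z,y_0)$ restricts to $1$ on the curve $y=y_0$. So near $(z_0,y_0)$ it has the form
\begin{align*}
1+x\,\frac{a(s,x)}{b(s,x)},\qquad a,b\in\oF[[s,x]],\quad b(s,0)=s^{e}\cdot(\text{a unit}).
\end{align*}
If $z_0$ does not lie above $v$, then the function is regular at $(z_0,y_0)$ by Proposition \ref{soliton}-(iii), and we may take $e=0$. Thus $e$ is bounded.
For points $z,y$ reducing to $z_0,y_0$ with $|x(y)|<|s(z)|^e$, we obtain
\begin{align*}
\left|\frac{\Psi(z,y)}{\Psi(z,y_0)}-1\right|\leq\frac{|x(y)|}{|s(z)|^{e}}.
\end{align*}
Now take $y=\xi^{(N-d)}$ and $y_0=y_v^{(N-d)}$. The quotient on the left becomes $(\varphi/\varphi_v)^{(N)}(z)$, and $|x(y)|=|x(\xi)|^{q^{N-d}}\to 0$.
\end{proof}

The function $\Omega_v$ generates $\mathcal O(V-\Xi)$ at $\sigma\xi$. We denote its value by
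\begin{align*}
\Omega_v[\sigma]\in H_\dR(\sigma)\otimes\mathbb C_v.
\end{align*}
For $v\in S_\infty$ we have $\Omega_v=\varphi\,\Omega_v^{(1)}$, so $\Omega_v$ is a rigid analytic trivialization of $\mathcal M$. It is a basis of the Betti realization, and the period of $\eta\in H_\dR(\sigma)$ is $\eta/\Omega_v[\sigma]$.

For general $v$, the function $\Omega_v$ identifies $\mathcal M$ with its reduction, compatibly with Frobenius. This is the crystalline comparison isomorphism in equal characteristic (cf.\ \cite{GL}).
Let $\gamma\in\mathrm{Aut}(\overline{F_v}/F_v)$ act on $\oF$ as the $q^j$th power, with $j\geq 0$. Such elements generate the Weil group.
We extend $\gamma$ to $\mathbb C_v$, and denote its image in $G$ by the same letter.
Any function $f$ over $\oF$ satisfies
\begin{align} \label{semi}
\gamma(f(\sigma\xi))=f^{(j)}(\gamma\sigma\xi).
\end{align}
Therefore the $j$th power $f\mapsto\varphi_v\varphi_v^{(1)}\cdots\varphi_v^{(j-1)}f^{(j)}$ of the Frobenius of the reduction induces a $\gamma$-semilinear map from the fiber at $\sigma\xi$ to the fiber at $\gamma\sigma\xi$. We transport this map to $\mathcal M$.

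\begin{dfn} \label{weil}
The crystalline action of $\gamma$ is the $\gamma$-semilinear map $\Phi_\gamma\colon H_\dR(\sigma)\otimes\mathbb C_v\to H_\dR(\gamma\sigma)\otimes\mathbb C_v$ with
\begin{align*}
\Phi_\gamma(\Omega_v[\sigma])=\prod_{N=0}^{j-1}\varphi_v^{(N)}(\gamma\sigma\xi)\cdot\Omega_v[\gamma\sigma].
\end{align*}
\end{dfn}

\section{The period formula and the reciprocity law}

\subsection{An interpolation identity}

For $N>d$ we put
\begin{align*}
a_N(\sigma):=\varphi^{(N)}(\sigma\xi)=\Psi_N(\sigma\xi,\xi)\in H^\times.
\end{align*}

\begin{prp} \label{key}
\begin{enumerate}
\item For $N>d$ we have $a_N(\sigma)\in F^\times$ and
\begin{align*}
\dv\,a_N(\sigma)=\sum_{\fb\geq 0,\ \deg\fb=N,\ \sigma_\fb=\sigma}\nu(\fb)\,\fb.
\end{align*}
\item There is $r(\sigma)\in F^\times$ such that
\begin{align*}
A_M(\sigma)=r(\sigma)\prod_{N=d+1}^Ma_N(\sigma)\qquad(M\gg 0).
\end{align*}
\end{enumerate}
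\end{prp}

\begin{proof}
(i) As a function on $Y$, the element $a_N(\sigma)$ is $y\mapsto\Psi_N(\sigma y,y)$. It is $G$-invariant by Proposition \ref{soliton}-(ii), so it lies in $F$.
Since $N-m\geq 1$, the graph $\Delta_{g,N-m}$ is transversal to the graph $\Delta_{\sigma,0}$.
Hence Proposition \ref{soliton}-(iii) gives, for $y\in Y(\oF)$,
\begin{align} \label{ord}
\ord_y\,a_N(\sigma)=\sum_{m,g}\Theta_{m,g}\,\mathbf 1(gy^{(N-m)}=\sigma y)+n(Z,y),
\end{align}
where $Z$ is the component containing $\sigma y$.

Suppose that $y$ lies above $S$. Then $n(Z,y)=0$, and the sum is the multiplicity of $\sigma y$ in $\mathrm{Fr}^{N-d}\Theta^*[y]=0$. So the order is $0$.

Suppose that $y$ lies above $P\notin S$. The group $G$ acts freely on the points above $P$. By (\ref{artin}), we have $gy^{(j)}=\sigma y$ if and only if $j=k\deg P$ and $g\sigma_P^k=\sigma$ for an integer $k$.
If $P\neq\fl$, then $n(Z,y)=0$. If $P=\fl$, we use (\ref{vert}) with $z_1=\sigma y$.
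In both cases (\ref{ord}) is the coefficient of $\sigma u^N$ in
\begin{align} \label{logder}
\Theta(u)\sum_{k\geq 1}\lambda_k\,(\sigma_Pu^{\deg P})^k,\qquad
\lambda_k:=\begin{cases}1&(P\neq\fl),\\ 1-N\fl^k&(P=\fl).\end{cases}
\end{align}
On the other hand, the Euler factor of (\ref{Theta}) at $P$ is $E(\sigma_Pu^{\deg P})$, where $E(x)=1/(1-x)$ for $P\neq\fl$ and $E(x)=(1-N\fl\,x)/(1-x)$ for $P=\fl$.
The series $\sum_{\fb\geq 0}\nu(\fb)\,\ord_P(\fb)\,\sigma_\fb u^{\deg\fb}$ is obtained from (\ref{Theta}) by replacing $E(x)$ with $xE'(x)$.
Since $xE'(x)/E(x)=\sum_{k\geq 1}\lambda_kx^k$, this series equals (\ref{logder}). This proves (i).

(ii) Let $N$ be large. Consider
\begin{align*}
\frac{A_N(\sigma)}{A_{N-1}(\sigma)}=\prod_{\sigma_c=\sigma}\prod_{\fb\in c_N}\alpha_\fb^{\nu(\fb)}.
\end{align*}
By (\ref{zero}), the divisor $B_c$ and the powers of $t_v$ cancel in each inner product.
So this element lies in $U_v$ for all $v\in S$, and its divisor is the one in (i).
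It therefore differs from $a_N(\sigma)$ by a factor in $\Fq^\times$.
At a place $v\in S$ we have $a_N(\sigma)\to 1$, by Proposition \ref{conv} and $\varphi_v=1$. Hence the factor is $1$ for all large $N$, and the assertion follows.
\end{proof}

\begin{exm}
Let $H=F=\Fq(t)$, $S=\{0,\infty\}$ and $\fl=(t-1)$. Then $\Theta(u)=1-u$ and
\begin{align*}
\Psi(z,y)=\frac{(z-y^q)(1-y)}{(z-y)(1-y^q)},\qquad
a_N=\frac{t^{q^N}-t}{t^{q^{N-1}}-t}\,(1-t)^{q^{N-1}-q^N}.
\end{align*}
Here Proposition \ref{key}-(i) agrees with Carlitz's recursion $D_N=(t^{q^N}-t)D_{N-1}^q$ for the product $D_N$ of all monic polynomials of degree $N$.
\end{exm}

\subsection{The main theorem}

\begin{thm} \label{main}
There are bases $\omega_\sigma$ of $H_\dR(\sigma)$ $(\sigma\in G)$, defined over the perfect closure of $H$, with the following properties.
\begin{enumerate}
\item For every $v\in S$, and in particular for every infinite place, we have
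\begin{align*}
\omega_\sigma=\Gamma_v(\sigma)\,\Omega_v[\sigma].
\end{align*}
\item For every $v\in S$ and every $\gamma$ as in {\rm Definition \ref{weil}}, we have
\begin{align*}
\Phi_\gamma\left(\frac{\omega_\sigma}{\Gamma_v(\sigma)}\right)=\frac{\omega_{\gamma\sigma}}{\Gamma_v(\gamma\sigma)}.
\end{align*}
\item For every $\fp\notin S\cup\{\fl\}$ and every $\gamma\in\mathrm{Aut}(\overline{F_\fp}/F_\fp)$ acting on $\oF$ as the $q^{\deg\fp}$th power, we have
\begin{align*}
\Phi_\gamma(\omega_\sigma)=\frac{\pi_\fp(\sigma)}{\Gamma_\fp(\sigma_\fp\sigma)}\,\omega_{\sigma_\fp\sigma}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Let $\omega_\sigma$ be the value of $r(\sigma)^{-1}\omega$ at $\sigma\xi$, with $\omega$ as in (\ref{omega0}) and the scalar $r(\sigma)$ as in Proposition \ref{key}.
Fix $v\neq\fl$ and put $b_N(\sigma):=\varphi_v^{(N)}(\sigma\xi)\in\mathbb C_v^\times$.
By Propositions \ref{conv} and \ref{key}-(ii), we have
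\begin{align} \label{P}
\Omega_v[\sigma]=Q(\sigma)\,\omega_\sigma,\qquad
Q(\sigma):=\lim_{M\to\infty}\frac{A_M(\sigma)}{\prod_{N=0}^Mb_N(\sigma)}\in\mathbb C_v^\times.
\end{align}
If $v\in S$, then $b_N(\sigma)=1$. So the limit in Definition \ref{gamma}-(i) exists, and (i) holds. Definition \ref{weil} then gives (ii).

Now let $v=\fp$ and $\gamma$ be as in (iii), and put $j:=\deg\fp$.
The automorphism $\gamma$ fixes $A_M(\sigma)\in F$, and $\gamma(b_N(\sigma))=b_{N+j}(\sigma_\fp\sigma)$ by (\ref{semi}).
With $R_M:=\prod_{N=j}^{M+j}b_N(\sigma_\fp\sigma)$, we get from (\ref{P})
\begin{align*}
\gamma(Q(\sigma))=\lim_{M\to\infty}\frac{A_M(\sigma)}{R_M},\qquad
Q(\sigma_\fp\sigma)\prod_{N=0}^{j-1}b_N(\sigma_\fp\sigma)=\lim_{M\to\infty}\frac{A_{M+j}(\sigma_\fp\sigma)}{R_M}.
\end{align*}
Hence Definition \ref{weil} says that
\begin{align} \label{frob}
\Phi_\gamma(\omega_\sigma)=\lim_{M\to\infty}\frac{A_{M+j}(\sigma_\fp\sigma)}{A_M(\sigma)}\cdot\omega_{\sigma_\fp\sigma},
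\end{align}
where the limit exists and is not $0$.
In $A_{M+j}(\sigma_\fp\sigma)$ we separate the divisors of the form $\fb+\fp$ with $\fb\geq 0$.
They satisfy $\nu(\fb+\fp)=\nu(\fb)$, and $\alpha_{\fb+\fp}=\pi(\fp,c)\alpha_\fb$ for $\fb\in c$. So for large $M$,
\begin{align} \label{split}
A_{M+j}(\sigma_\fp\sigma)=A^\fp_{M+j}(\sigma_\fp\sigma)\,\pi_\fp(\sigma)\,A_M(\sigma).
\end{align}
This proves the existence of the limit in Definition \ref{gamma}-(ii), and it proves (iii).
\end{proof}

\subsection{Relation to Stark units and Gross-Stark units}

Assume that a place $\fp\notin S\cup\{\fl\}$ splits completely in $H/F$. Let $w$ be the place of $H$ above $\fp$ fixed in \S 3.2, and put $j:=\deg\fp$.
Then $y_\fp^{(j)}=y_\fp$, so $\varphi_\fp^{(j)}=\varphi_\fp$. Hence
\begin{align*}
\epsilon_{S,w}:=\varphi_\fp\,\varphi_\fp^{(1)}\cdots\varphi_\fp^{(j-1)}
\end{align*}
is invariant under twisting and lies in $H^\times$.
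By Proposition \ref{soliton}-(iv), it is a unit outside $\fp$, it is congruent to $1$ at the places above $\fl$, and
\begin{align*}
\ord_w(\sigma\epsilon_{S,w})=\zeta_{S,\fl}(0,\sigma),\qquad\text{that is,}\qquad
\log|\sigma\epsilon_{S,w}|_w=-\zeta'_{S\cup\{\fp\},\fl}(0,\sigma).
\end{align*}
These properties characterize it. It is the Stark unit for $S\cup\{\fp\}$, and it does not depend on $S_\infty$.
When the split place is regarded as finite, it is the analogue of a Gross-Stark unit.

\begin{thm} \label{stark}
\begin{enumerate}
\item If $\fp\notin S\cup\{\fl\}$ splits completely in $H/F$, then we have in $H_w=F_\fp$
\begin{align*}
\sigma(\epsilon_{S,w})=\frac{\pi_\fp(\sigma)}{\Gamma_\fp(\sigma)}.
\end{align*}
\item Assume that $|S|\geq 3$ and that $v\in S$, finite or infinite, splits completely in $H/F$. Put $S':=S-\{v\}$, and let $w\mid v$.
Then $\Gamma_{v'}(\sigma)$ is one and the same element of $F^\times$ for all $v'\in S'$, and we have in $H_w=F_v$
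\begin{align*}
\sigma(\epsilon_{S',w})=\frac{\Gamma_{v'}(\sigma)}{\Gamma_v(\sigma)}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition \ref{conv} and $\varphi_\fp^{(j)}=\varphi_\fp$, we have in $H_w$
\begin{align} \label{lim}
\lim_{M\to\infty}\prod_{N=M+1}^{M+j}a_N(\sigma)=\epsilon_{S,w}(\sigma\xi)=\sigma(\epsilon_{S,w}).
\end{align}
The product equals $A_{M+j}(\sigma)/A_M(\sigma)$ for large $M$. So the assertion follows from (\ref{split}).

(ii) We mark with a prime the objects of \S 3 and the elements $a_N$ attached to $S'$, and put $j:=\deg v$.
Then $\Theta(u)=(1-u^j)\Theta'(u)$. The uniqueness in Proposition \ref{soliton}-(ii) gives $\varphi=\varphi'/\varphi'^{(-j)}$.
So $a_N(\sigma)=a'_N(\sigma)/a'_{N-j}(\sigma)$ for large $N$, and the product in Proposition \ref{key}-(ii) telescopes:
\begin{align*}
A_M(\sigma)=f(\sigma)\prod_{N=M-j+1}^Ma'_N(\sigma)\qquad(M\gg 0)
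\end{align*}
with some $f(\sigma)\in F^\times$.
At $v'\in S'$ the product tends to $1$. At $v$ it tends to $\sigma(\epsilon_{S',w})$, by (\ref{lim}) for $S'$.
Hence $\Gamma_{v'}(\sigma)=f(\sigma)^{-1}$ and $\Gamma_v(\sigma)=f(\sigma)^{-1}\sigma(\epsilon_{S',w})^{-1}$.
\end{proof}

Part (i) has the shape of Dasgupta's formula \cite{Da}. Part (ii) is the analogue of Kashio's expression \cite{Ka2} of both kinds of units through the ratio $\exp(X(c))/\exp_p(X_p(c))$.

\section{Period symbols of non-abelian CM-fields}

In this section $K$ is a global function field over $\Fq$, with curve $Y_K$ and generic point $\xi$.
We fix a place $w$ of $K$ and an embedding $\overline K\hookrightarrow\mathbb C_w$.

\begin{dfn}
Let $\Xi$ be a divisor on $Y_K$ over $\overline K$. A trivialized motive of type $\Xi$ is a triple $(V,f,\Omega)$ with
\begin{align*}
\dv\,f=\Xi+V^{(1)}-V,\qquad \Omega=f\,\Omega^{(1)}.
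\end{align*}
Here $V$ is a divisor and $f$ an invertible rational function, both over $\overline K$, and $\Omega$ is an invertible meromorphic function on the complement in $Y_K(\mathbb C_w)$ of finitely many points of $Y_K(\oF)$.
For $z\in Y_K(\overline K)-Y_K(\oF)$, the period symbol
\begin{align*}
p_K(z,\Xi)\in\mathbb C_w^\times/\overline K^\times
\end{align*}
is the inverse of the leading coefficient of $\Omega$ at $z$, with respect to a local parameter defined over $\overline K$.
\end{dfn}

\begin{prp} \label{well}
The symbol $p_K(z,\Xi)$ does not depend on the triple, and it is multiplicative in $\Xi$.
\end{prp}

\begin{proof}
Triples can be multiplied and inverted. So it suffices to show that the leading coefficient is algebraic when $\Xi=0$.
In this case the class of $V$ is fixed by Frobenius. Hence $hV=V_0+\dv\,g$ for some $h\geq 1$, a divisor $V_0$ over $\Fq$, and a function $g$ over $\overline K$.
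Then $f^h$ equals $g^{(1)}/g$ up to a locally constant factor. By Lang's theorem we can absorb this factor into $g$.
Now $g\,\Omega^h$ is invariant under twisting.

Choose a non-constant $x\in K$ with poles at all the removed points. The meromorphic functions on the affinoid $|x|\leq 1$ form the ring $K\otimes_{\Fq(x)}\mathbb L$, where $\mathbb L$ is the fraction field of the Tate algebra in $x$.
The elements of $\mathbb L$ invariant under twisting are those of $\Fq(x)$ \cite[\S 3.3]{Pa}.
So $g\,\Omega^h$ agrees with an element of $K$ on this affinoid, and hence everywhere. The assertion follows.
\end{proof}

The group $\mathbb C_w^\times/\overline K^\times$ is uniquely divisible. So $p_K(z,\Xi)$ is defined as soon as a non-zero multiple of $\Xi$ is the type of a triple.
Up to normalization, this is the kind of period symbol studied in \cite{BCPW} and \cite{We}.
By (\ref{shtuka}) and Theorem \ref{main}-(i), in the notation of \S 3 and for $w$ above $v\in S$, we have
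\begin{align} \label{pG}
p_H(\sigma\xi,\Xi)\equiv\Gamma_v(\sigma)\mod\overline F^\times.
\end{align}

In a Galois CM number field, complex conjugation is central. We take this as the definition of the corresponding class of function fields.

\begin{thm} \label{CS}
Let $K/k$ be a finite Galois extension, and $\infty$ the place of $k$ below $w$. Assume that the decomposition group $D$ of $w$ is central in $\Gal(K/k)$.
Let $\Xi=\sum_{g\in\Gal(K/k)}n_g[g\xi]$ have weight $0$, in the sense that the sum of the $n_g$ over each coset of $D$ vanishes.
Then $p_K(g\xi,\Xi)$ is defined for every $g\in\Gal(K/k)$, and it is a product of rational powers of multiple gamma values $\Gamma_v(\sigma)$.
These values belong to abelian extensions $H/F$ with $k\subset F\subset H\subset K$. Here $\infty$ splits completely in $F$, the set $S_\infty$ consists of all places of $F$ above $\infty$, and $v$ lies below $w$.
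\end{thm}

\begin{proof}
Triples can be pulled back along automorphisms and finite separable coverings defined over $\Fq$. So it suffices to treat the point $\xi$.
By linearity we may assume that $\Xi=[g\xi]-[g\rho\xi]$ with $\rho\in D$.
The group $\mathcal G$ generated by $g$ and $D$ is abelian. Let $F$ be its fixed field.
Then $\infty$ splits completely in $F$, and every place in $S_\infty$ has decomposition group $D$ in $K/F$.

Let $\chi$ be a character of $\mathcal G$ which is non-trivial on $D$, and let $H$ be the fixed field of $\ker\chi$.
Let $S$ consist of $S_\infty$, the places ramified in $H/F$, and one more place $P$ with $\chi(\sigma_P)\neq 1$.
Then $\chi$ is non-trivial on the decomposition group of each place of $S$. Also $L(\chi,1)\neq 0$, by the Riemann hypothesis for curves. Hence $\chi(\Theta(1))\neq 0$.

If the constant field of $F$ is $\Fq$, then \S 3 provides the triple $(V,\varphi,\Omega_v)$ on $Y_H$.
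If it is $\mathbb F_{q^s}$, then \S 3 provides a triple for the twist $(s)$ on one of the $s$ pieces into which $\mathbb F_{q^s}$ splits $Y_H\times_{\Fq}\overline K$.
The twist $(1)$ permutes these pieces cyclically. Placing $V^{(i)}$, $f=1$ and $\Omega_v^{(i)}$ on the $i$th piece for $0<i<s$ gives a triple for the twist $(1)$, with the same type and the same periods.

The pull-back of this triple to $Y_K$ has type $\Theta_\chi[\xi]$, where $\Theta_\chi\in\mathbb Z[\mathcal G]$ is the inflation of $\Theta(1)$. In particular $\chi(\Theta_\chi)\neq 0$.
By (\ref{pG}), for every $h\in\mathcal G$ the symbol $p_K(\xi,h\Theta_\chi[\xi])$ is represented by $\Gamma_v(h^{-1}|_H)$.
The ideal of $\mathbb Q[\mathcal G]$ generated by all the $\Theta_\chi$ contains every simple component on which $D$ acts non-trivially. So it contains $g(1-\rho)$, and the theorem follows.
\end{proof}

\section{The number field case}

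Let $F$ be a totally real number field with a fixed real embedding $\mathrm{id}$. Let $H_\ff$ be its narrow ray class field modulo $\ff$, and $E_+$ its group of totally positive units.
Assume that $H_\ff$ has a CM-subfield. Let $H_{\mathrm{CM}}$ be the maximal one and $\mathrm{Art}\colon C_\ff\to\Gal(H_{\mathrm{CM}}/F)$ the Artin map.
For a subgroup $B\subset\overline{\mathbb Q}^\times$, we denote by $B^{\mathbb Q}$ the group of numbers having a positive power in $B$.
To deduce the Gross-Stark formula, Kashio \cite[\S 5.5]{Ka1} assumes that there are an algebraic Hecke character $\lambda$ of $H_{\mathrm{CM}}$ and an integer $m$ such that
\begin{align} \label{assump}
\exp(X(c))\equiv\mathrm{Per}(\mathrm{Art}(c),\lambda)^{\frac1{m}}\mod(H_{\mathrm{CM}}^\times)^{\mathbb Q}\qquad(c\in C_\ff),
\end{align}
where $\mathrm{Per}$ denotes the period of the motive of $\lambda$. This holds when $F=\mathbb Q$.

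\begin{thm} \label{false}
For every totally real field $F\neq\mathbb Q$, there is a modulus $\ff$ such that $H_\ff$ has a CM-subfield and {\rm (\ref{assump})} fails for all $\lambda$ and $m$.
\end{thm}

\begin{proof}
Choose $\beta\in F$ which is positive at $\mathrm{id}$, is negative at the other real places, and has valuation $1$ at every prime above $2$.
Put $H:=F(\sqrt\beta)$, let $\chi$ be the associated quadratic character, and let $\ff$ be $4$ times the relative discriminant of $H/F$.
Then $H_\ff$ contains $H$ and $F(\sqrt{-1})$, and every prime dividing $\ff$ ramifies in $H$.

The place $\mathrm{id}$ splits in $H$. In this situation Kashio proved (\cite{Ka2}, see \cite[\S 2.3]{Ka1}) that the product of the $\exp(X(c))$ over the classes above $\sigma\in\Gal(H/F)$ is congruent to $\exp(\zeta_S'(0,\sigma))$ modulo $E_+^{\mathbb Q}$. Here $S$ consists of the infinite places and the primes dividing $\ff$.
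Therefore
\begin{align*}
\prod_{c\in C_\ff}\exp(X(c))^{\chi(c)}\equiv\exp(L'(0,\chi))\mod E_+^{\mathbb Q}.
\end{align*}
The unit rank of $H$ exceeds that of $F$ by $1$. Let $\eta$ be a unit of $H$ of infinite order with $N_{H/F}(\eta)=1$.
The class number formulas for $H$ and $F$ give $L'(0,\chi)=r\log|\eta|$ with $r\in\mathbb Q^\times$.

Since $F\neq\mathbb Q$, the field $H$ has both real and complex places. So $H\cap H_{\mathrm{CM}}=F$, and the sum of $\chi$ over each fiber of $\mathrm{Art}$ is $0$.
The right-hand side of (\ref{assump}) depends only on $\mathrm{Art}(c)$. Hence (\ref{assump}) would imply that $\eta^n\in H_{\mathrm{CM}}$ for some $n\geq 1$.
Then $\eta^n\in F$ and $\eta^{2n}=N_{H/F}(\eta^n)=1$, a contradiction.
\end{proof}

\begin{rmk}
Theorem \ref{false} does not affect Conjectures \ref{Yc} and \ref{Kc}. It shows that the Stark units contained in $\exp(X(c))$ must be separated off before a statement such as (\ref{assump}) can hold.
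In Theorem \ref{main} this is unnecessary, because the Betti basis $\Omega_v$ carries the Stark units, as the proof of Theorem \ref{stark}-(ii) shows.
Our proof of Theorem \ref{main} rests on intersection theory on the surface $Y\times_{\Fq}Y$, for which we know no substitute over number fields.
\end{rmk}

\begin{thebibliography}{BCPW}

\bibitem[An1]{An1} G. W. Anderson, A two-dimensional analogue of Stickelberger's theorem, in \emph{The arithmetic of function fields}, de Gruyter, 1992.

\bibitem[An2]{An2} G. W. Anderson, A two-variable refinement of the Stark conjecture in the function field case, \emph{Compos. Math.} \textbf{142} (2006).

\bibitem[ABP]{ABP} G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, Determination of the algebraic relations among special $\Gamma$-values in positive characteristic, \emph{Ann. of Math.} \textbf{160} (2004).

\bibitem[BCPW]{BCPW} W. D. Brownawell, C.-Y. Chang, M. A. Papanikolas and F.-T. Wei, Function field analogue of Shimura's conjecture on period symbols, preprint, 2022.

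\bibitem[Da]{Da} S. Dasgupta, Shintani zeta functions and Gross-Stark units for totally real fields, \emph{Duke Math. J.} \textbf{143} (2008).

\bibitem[DDP]{DDP} S. Dasgupta, H. Darmon and R. Pollack, Hilbert modular forms and the Gross-Stark conjecture, \emph{Ann. of Math.} \textbf{174} (2011).

\bibitem[DK]{DK} S. Dasgupta and M. Kakde, Brumer-Stark units and explicit class field theory, \emph{Duke Math. J.} \textbf{173} (2024).

\bibitem[GL]{GL} A. Genestier and V. Lafforgue, Th\'eorie de Fontaine en \'egales caract\'eristiques, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{44} (2011).

\bibitem[HS]{HS} U. Hartl and R. K. Singh, Product formulas for periods of CM abelian varieties and the function field analog, arXiv:1809.02990.

\bibitem[Ha1]{Ha1} D. R. Hayes, Stickelberger elements in function fields, \emph{Compos. Math.} \textbf{55} (1985).

\bibitem[Ha2]{Ha2} D. R. Hayes, The refined $\mathfrak p$-adic abelian Stark conjecture in function fields, \emph{Invent. Math.} \textbf{94} (1988).

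\bibitem[Ka1]{Ka1} T. Kashio, On a common refinement of Stark units and Gross-Stark units, arXiv:1706.03198.

\bibitem[Ka2]{Ka2} T. Kashio, On the ratios of Barnes' multiple gamma functions to the $p$-adic analogues, arXiv:1703.10411.

\bibitem[Pa]{Pa} M. A. Papanikolas, Tannakian duality for Anderson-Drinfeld motives and algebraic independence of Carlitz logarithms, \emph{Invent. Math.} \textbf{171} (2008).

\bibitem[RW]{RW} D. Radchenko and C. Wheeler, Real quadratic fields and finite quantum dilogarithms I, arXiv:2609.21892.

\bibitem[Si]{Si} S. K. Sinha, Periods of $t$-motives and transcendence, \emph{Duke Math. J.} \textbf{88} (1997).

\bibitem[Ta]{Ta} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progr. Math. \textbf{47}, Birkh\"auser, 1984.

\bibitem[Th]{Th} D. S. Thakur, Gamma functions for function fields and Drinfeld modules, \emph{Ann. of Math.} \textbf{134} (1991).

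\bibitem[Ve]{Ve} K. Ventullo, On the rank one abelian Gross-Stark conjecture, \emph{Comment. Math. Helv.} \textbf{90} (2015).

\bibitem[We]{We} F.-T. Wei, Algebraic relations among special gamma values and the Chowla-Selberg phenomenon over function fields, preprint, 2022.

\bibitem[Yo]{Yo} H. Yoshida, \emph{Absolute CM-periods}, Math. Surveys Monogr. \textbf{106}, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
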